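# An elementary proof of optimal posterior rates for infinite-dimensional exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scricciolo proved that, for log-densities in a Sobolev ellipsoid, a prior mass condition alone gives almost sure posterior contraction at the minimax rate. We give a short, self-contained proof that uses no tests, covering numbers or general contraction theorem. One application of Cauchy–Schwarz places the log-likelihood between two parabolas, which bounds both the numerator and the denominator in Bayes' formula. The same estimate gives her results for Gaussian and sieve priors. It also gives her adaptation theorem, almost surely and without its two side conditions.

## 1. Statements

Let $\phi_1,\phi_2,\dots$ be the nonconstant functions of the orthonormal trigonometric basis of $L^2[0,1]$, so that $\int\phi_j=0$ and $|\phi_j|\le\sqrt2$. We identify a sequence $\theta=(\theta_j)_{j\ge1}$ with the function $\sum_j\theta_j\phi_j$, and write $\|\theta\|$ for their common $\ell^2$ and $L^2$ norm. Put
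$$
f_\theta=e^{\theta-\psi(\theta)},\qquad \psi(\theta)=\log\int_0^1e^{\theta(x)}\,dx .
$$
The constant Fourier coefficient is omitted because it does not affect $f_\theta$.

Let $v_j=2\lceil j/2\rceil$, so that $j\le v_j\le 2j$. For real $p>1/2$ define
$$
|\theta|_p^2=\sum_j v_j^{2p}\theta_j^2,\qquad E_p=\{|\theta|_p<\infty\},\qquad E_p(Q)=\{|\theta|_p^2<Q\}.
$$
By Cauchy–Schwarz, $\|\theta\|_\infty\le C_p|\theta|_p$, where $C_p^2=2\sum_jv_j^{-2p}$.

The observations $X_1,X_2,\dots$ are i.i.d. with law $P_0$ and density $f_0=f_{\theta_0}$, where $\theta_0\in E_p$ is the true parameter. A prior $\pi_n$ has posterior
$$
\pi_n(S\mid X)=\frac{\int_Se^{\ell}\,d\pi_n}{\int e^{\ell}\,d\pi_n},\qquad
\ell(\theta)=\sum_{i=1}^n\log\frac{f_\theta}{f_0}(X_i).
$$
Write $d_H(f,g)=\|\sqrt f-\sqrt g\|$ and
$$
N=n^{1/(2p+1)},\qquad \varepsilon=N^{-p}=n^{-p/(2p+1)} .
$$
Then $n\varepsilon^2=N$ and $N\varepsilon^2\to0$.

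Each result below has the following conclusion.

> **(C)** There are constants $M,C$ such that, for all large $n$, with probability at least $1-Ce^{-N}$,
> $$\pi_n\big(d_H(f_\theta,f_0)>M\varepsilon\mid X\big)\le Ce^{-N}.$$

Since $\sum_ne^{-N}<\infty$, (C) and the Borel–Cantelli lemma give
$$
\pi_n\big(d_H(f_\theta,f_0)>Mn^{-p/(2p+1)}\mid X\big)\longrightarrow0\qquad P_0^\infty\text{-almost surely}.
$$

The main theorem is Theorem 1 of Scricciolo [1], which is stated there for integer $p\ge1$ and one particular value of $A$.

**Theorem A.** *Let $\theta_0\in E_p(Q)$, and let $\pi_n$ be any priors on $E_p(Q)$. Suppose that, for constants $A,c_1,c_2>0$ and all large $n$,*
$$
\pi_n\big(\|\theta-\theta_0\|\le A\varepsilon\big)\ge c_2e^{-c_1N}. \tag{1}
$$
*Then (C) holds.*

For the applications, fix $\sigma>0$ and identify $\mathbb R^k$ with the sequences that vanish after coordinate $k$. Let $\mu_{q,k}$ be the law on $\mathbb R^k$ with independent coordinates $\theta_j\sim\mathcal N(0,\sigma^2v_j^{-2q-1})$. The next statement contains Theorems 2–4 and Remark 4 of [1].

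**Corollary.** *Let $\theta_0\in E_p(Q)$ and $k_n=\lceil\beta N\rceil$, where $\beta>0$. Then (C) holds when $\pi_n$ is any of the following laws conditioned on $E_p(Q)$:*

1. *the law $\mu_{p,k_n}$;*
2. *a mixture $\sum_k\lambda_n(k)\mu_{p,k}$ with $\lambda_n(k_n)\ge c_3e^{-\gamma k_n}$, for constants $c_3,\gamma>0$;*
3. *the law $\mu_{p,k_n}$ extended by independent coordinates $\theta_j\sim\mathcal N(0,\sigma^2v_j^{-4p-2\alpha})$ for $j>k_n$, where $\alpha>1/2$.*

The other principal result of [1], its Theorem 5, concerns unknown smoothness. Its prior is not restricted to an ellipsoid.

**Theorem B.** *Let $\mathcal P\subset(1/2,\infty)$ be finite, and let*
$$
\pi_n=\sum_{q\in\mathcal P}w_q\,\mu_{q,\lceil n^{1/(2q+1)}\rceil},
$$
*with fixed positive weights summing to one. If $p\in\mathcal P$ and $\theta_0\in E_p$, then (C) holds.*

## 2. Previous work and what is new

**Proofs by covering.** The proof of Theorem A in [1] checks the hypotheses of a general contraction theorem of Ghosal–Ghosh–van der Vaart type [2], whose almost sure version is stated there without proof. That theory requires exponentially powerful tests against Hellinger balls, a covering argument, and a separate probabilistic bound for the denominator. The verification in [1] also uses the Birman–Solomjak entropy bound for Sobolev balls and an inequality of Barron and Sheu.

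The same general theory underlies later results for Gaussian process priors [3], other series priors [4] and model averaging [5]. Walker, Lijoi and Prünster [6] and Xing [7] avoid tests, but keep the coverings and the separate denominator bound. Xing obtains almost sure adaptation without logarithmic loss for finitely many log-spline models with bounded coefficients.

**Proofs using the exponential structure.** Spokoiny and Panov [8] are closest to our approach. They use concavity and the linearity of the random part of the log-likelihood to reduce the probabilistic work to one bound on a weighted score. They treat Gaussian priors, with an extension to log-concave ones, using the penalized maximum likelihood estimator, higher derivatives and deviation bounds for quadratic forms.

Dolera, Favaro and Mainini [9] introduced a method based on Wasserstein dynamics. Dolera, Favaro and Giordano [10] refined it to obtain optimal rates in Sobolev norms for Gaussian series priors, using infinite-dimensional Laplace approximations and Poincaré inequalities. The results of [8, 10] are finer than ours for their priors, whereas Theorem A allows every prior satisfying (1).

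**What is new.** The main contribution is the proof of Theorem A in Section 3. Its only tools are Cauchy–Schwarz, a second-order Taylor formula and Markov's inequality. A single event controls the likelihood from above and below over the whole ellipsoid. This replaces the tests, the entropy bound and the denominator lemma together, and it uses no structure of the prior.

The proof also strengthens the statements of [1]. It allows every real $p>1/2$. Moreover, Theorem 5 of [1] asserts only convergence in probability, under two extra conditions numbered (11) and (12) there. Theorem B needs neither. This matters because condition (12) of [1], namely $\sum_j\operatorname{Var}_{P_0}\phi_j<\infty$, can never hold: each term is at least $\inf f_0>0$, as (7) below shows.

**Borrowed ideas.** The weights $a_j$ below come from the analysis of penalized likelihood by Silverman [11] and Gu and Qiu [12]. Lemma 1 is a concentration bound of a familiar kind, and our direct proof of it is in the spirit of Pinelis [13]. Localization by concavity is classical and is used in [8]. Lemma 3 is a standard type of prior mass estimate. Discarding oversized models through their small prior mass near the truth follows [5]. No result from these papers is assumed.

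## 3. Proof of Theorem A

Let $P_n$ be the empirical measure. Put $a_j=(1+\varepsilon^2v_j^{2p})^{-1}$. Since $a_j\le(1+(j/N)^{2p})^{-1}$,
$$
\sum_ja_j\le\kappa N,\qquad \kappa=\int_0^\infty\frac{dx}{1+x^{2p}}<\infty. \tag{2}
$$
Also, for every $h\in E_p$,
$$
\Big(\sum_jh_j^2/a_j\Big)^{1/2}\le\|h\|+\varepsilon|h|_p. \tag{3}
$$

**Lemma 1.** *Suppose that $f_0\le b$ and that $n$ is so large that $8\kappa N\varepsilon^2\le1$. Put $R=2+b+4\kappa$. With probability at least $1-e^{-N}$,*
$$
|(P_n-P_0)h|\le R\varepsilon\big(\|h\|+\varepsilon|h|_p\big)\qquad\text{for all }h\in E_p. \tag{4}
$$

*Proof.* Define i.i.d. centered vectors in $\ell^2$, and their partial sums, by
$$
Y_i=\big(\sqrt{a_j}\,(\phi_j(X_i)-P_0\phi_j)\big)_{j\ge1},\qquad T_i=Y_1+\dots+Y_i,\qquad T_0=0 .
$$
Then $n(P_n-P_0)h=\langle(h_j/\sqrt{a_j})_j,T_n\rangle$. By Cauchy–Schwarz and (3), it suffices to show that $\|T_n\|\le Rn\varepsilon$ with the stated probability.

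By (2), $\|Y_i\|^2\le8\kappa N$. So for a fixed $u$ with $\|u\|\le1$ we have $|\varepsilon\langle u,Y_i\rangle|\le1$. Orthonormality gives
$$
\mathbb E\langle u,Y_i\rangle^2\le\int\Big(\sum_j\sqrt{a_j}\,u_j\phi_j\Big)^2f_0\le b .
$$
As $e^x\le1+x+x^2$ for $|x|\le1$, it follows that
$$
\mathbb E\,e^{\varepsilon\langle u,Y_i\rangle}\le e^{b\varepsilon^2}. \tag{5}
$$

Let $r_i=(n^2\varepsilon^2+\|T_i\|^2)^{1/2}$. Using $(r_i-r_{i-1})^2\ge0$, and then $r_{i-1}\ge n\varepsilon$ and $N=n\varepsilon^2$, we get
$$
r_i-r_{i-1}\le\frac{r_i^2-r_{i-1}^2}{2r_{i-1}}
=\frac{2\langle T_{i-1},Y_i\rangle+\|Y_i\|^2}{2r_{i-1}}
\le\Big\langle\frac{T_{i-1}}{r_{i-1}},Y_i\Big\rangle+4\kappa\varepsilon .
$$
The vector $T_{i-1}/r_{i-1}$ has norm at most one and depends only on $X_1,\dots,X_{i-1}$. Conditioning on these variables and applying (5) gives
$$
\mathbb Ee^{\varepsilon r_i}\le e^{(b+4\kappa)\varepsilon^2}\,\mathbb Ee^{\varepsilon r_{i-1}}.
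$$
Since $\varepsilon r_0=N$, iteration yields $\mathbb Ee^{\varepsilon r_n}\le e^{(R-1)N}$. By Markov's inequality,
$$
\Pr(\|T_n\|>Rn\varepsilon)\le\Pr(\varepsilon r_n>RN)\le e^{-N}.\qquad\square
$$

The rest of the proof is deterministic.

**Lemma 2.** *Let $\theta,\theta_0\in E_p$ have supremum norm at most $B$. Put $b=e^{2B}$, $h=\theta-\theta_0$ and $t=\|h\|/\varepsilon$. Then $d_H^2(f_\theta,f_0)\le b\|h\|^2/2$. If (4) holds, then also*
$$
-\frac{bt^2}{2}-R(t+|h|_p)\;\le\;\frac{\ell(\theta)}N\;\le\;-\frac{t^2}{2b}+R(t+|h|_p). \tag{6}
$$

*Proof.* We have
$$
\ell(\theta)=n(P_n-P_0)h-nK,\qquad K=P_0\log\frac{f_0}{f_\theta}=\psi(\theta_0+h)-\psi(\theta_0)-P_0h .
$$
The first two derivatives of $s\mapsto\psi(\theta_0+sh)$ are the mean and variance of $h$ under $f_{\theta_0+sh}$. By Taylor's formula, $K=\frac12\operatorname{Var}_f h$, where $f=f_{\theta_0+sh}$ for some $s\in[0,1]$. This density lies between $1/b$ and $b$. Since $\operatorname{Var}_fh=\min_c\int(h-c)^2f$ and $\int h=0$,
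$$
\|h\|^2\inf f\le\operatorname{Var}_fh\le\|h\|^2\sup f. \tag{7}
$$
Thus $\|h\|^2/(2b)\le K\le b\|h\|^2/2$. Together with (4), this gives (6). Finally, $-\log x\ge2(1-\sqrt x)$ gives $K\ge 2-2\int\sqrt{f_\theta f_0}=d_H^2(f_\theta,f_0)$. $\square$

**Proof of Theorem A.** Take $B=C_p\sqrt Q$ and $b=e^{2B}$, and work on the event (4). Then (6) holds throughout $E_p(Q)$, with $|h|_p\le2\sqrt Q$.

Integrating the lower bound over the ball in (1) gives
$$
\int e^\ell\,d\pi_n\ge c_2e^{-LN},\qquad L=c_1+bA^2/2+R(A+2\sqrt Q).
$$
Choose $M_0$ so that $-t^2/(2b)+R(t+2\sqrt Q)\le-(L+1)$ for all $t\ge M_0$. The upper bound in (6) then gives
$$
\pi_n\big(\|\theta-\theta_0\|>M_0\varepsilon\mid X\big)\le\frac{e^{-(L+1)N}}{c_2e^{-LN}}=\frac{e^{-N}}{c_2}.
$$
By the Hellinger bound in Lemma 2, (C) holds with $M=M_0\sqrt{b/2}$. $\square$

## 4. Gaussian and sieve priors

One box gives all the required lower bounds on prior mass.

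**Lemma 3.** *Let $|\theta_0|_p\le\rho$ and $\delta>0$. There is a constant $c=c(p,\sigma,\rho,\delta)>0$ such that, for every $k\ge1$, some box $U\subset\mathbb R^k$ has $\mu_{p,k}(U)\ge e^{-ck}$ and*
$$
|\theta|_p\le\rho+\delta,\qquad\|\theta-\theta_0\|\le(\rho+\delta)k^{-p}\qquad\text{for all }\theta\in U .
$$

*Proof.* Let $\bar\theta$ be the truncation of $\theta_0$ to $\mathbb R^k$. Then $|\bar\theta|_p\le\rho$ and $\|\bar\theta-\theta_0\|\le\rho k^{-p}$. Take
$$
U=\big\{\bar\theta+u:\ u\in\mathbb R^k,\ \max_j|u_j|\le\delta(2k)^{-p-1/2}\big\}.
$$
Each such $u$ has $|u|_p\le\delta$ and $\|u\|\le\delta k^{-p}$, which proves the two norm bounds.

On $U$ we also have $\sum_jv_j^{2p+1}\theta_j^2\le2k(\rho+\delta)^2$. Multiplying the volume of $U$ by the resulting lower bound on the Gaussian density, and using $v_j\ge j$, gives
$$
\mu_{p,k}(U)\ge\Big(\frac{2\delta}{\sigma\sqrt{2\pi}}\Big)^k\Big(\frac{k!}{(2k)^k}\Big)^{p+1/2}e^{-k(\rho+\delta)^2/\sigma^2}.
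$$
Now use $k!\ge(k/e)^k$. $\square$

**Proof of the Corollary.** Choose $\rho$ with $|\theta_0|_p\le\rho<\sqrt Q$. Apply Lemma 3 with $\delta=(\sqrt Q-\rho)/3$ and $k=k_n$. The box $U$ is contained in
$$
S=E_p(Q)\cap\{\|\theta-\theta_0\|\le\sqrt Q\,\beta^{-p}\varepsilon\}.
$$
So, before conditioning, $S$ has mass at least $e^{-ck}$ in case 1 and at least $c_3e^{-(c+\gamma)k}$ in case 2.

In case 3, the independent tail $\xi=(\theta_j)_{j>k}$ satisfies
$$
\mathbb E|\xi|_p^2=\sigma^2\sum_{j>k}v_j^{-2p-2\alpha}\to0.
$$
For large $n$, therefore, $|\xi|_p\le\delta$ with probability at least $1/2$. In that case $\|\xi\|\le\delta k^{-p}$ and $U+\xi\subset S$. Hence $S$ has mass at least $e^{-ck}/2$.

Conditioning on $E_p(Q)$ can only increase the mass of $S$. Since $k\le(\beta+1)N$, condition (1) holds in all three cases, and Theorem A applies. $\square$

## 5. Proof of Theorem B

For $q\in\mathcal P$, write $N_q,\varepsilon_q,\kappa_q,R_q$ for the earlier quantities with $q$ in place of $p$. The symbols $N$ and $\varepsilon$ still refer to $p$. Put $d_q=\lceil N_q\rceil\le2N_q$ and $\nu_q=\mu_{q,d_q}$.

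Fix $\rho\ge|\theta_0|_p$, and set $B=C_p\rho+1$ and $b=e^{2B}$. For $q\le p$ we have $|\theta_0|_q\le\rho$. We work on the event that (4) holds at every smoothness $q\in\mathcal P$ with $q\le p$. For large $n$, its complement has probability at most $|\mathcal P|e^{-N}$.

By Cauchy–Schwarz, (2) and (3),
$$
\|h\|_\infty\le\sqrt2\sum_j|h_j|\le\sqrt{2\kappa_qN_q}\,\big(\|h\|+\varepsilon_q|h|_q\big).
$$
Since $N_q\varepsilon_q^2\to0$, for each fixed $D$ and all large $n$ we have
$$
\|h\|\le D\varepsilon_q\ \text{ and }\ |h|_q\le D\quad\Longrightarrow\quad\|\theta_0+h\|_\infty\le B. \tag{8}
$$
For $q\le p$, Lemma 2 therefore applies at these points, with $q$ in place of $p$. The constants $b$ and $R_q$ do not depend on $D$.

**Step 1: the denominator.** Apply Lemma 3 with $k=d_p$ and $\delta=1$. The box has $\pi_n$-mass at least $w_pe^{-2cN}$. On it, $\|\theta-\theta_0\|\le(\rho+1)\varepsilon$ and $|\theta-\theta_0|_p\le2\rho+1$. By (8) and (6), there is a constant $L>0$ such that
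$$
\int e^\ell\,d\pi_n\ge e^{-LN}. \tag{9}
$$

**Step 2: distant parameters.** Choose $M_0>0$ so that
$$
-\frac{M_0^2}{2b}+R_q\big(M_0+4^qM_0+\rho\big)\le-(L+1)\qquad\text{for all }q\in\mathcal P,\ q\le p .
$$
Let $V_q=\{\theta\in\mathbb R^{d_q}:\|\theta-\theta_0\|\le M_0\varepsilon_q\}$. We claim that
$$
\ell(\theta)\le-(L+1)N\qquad\text{for }\theta\in\mathbb R^{d_q}\setminus V_q,\ q\le p. \tag{10}
$$
Given such a $\theta$, choose $s\in(0,1)$ so that $h=s(\theta-\theta_0)$ has norm $M_0\varepsilon_q$. Beyond coordinate $d_q$, the sequence $h$ equals $-s\theta_0$. Hence
$$
|h|_q\le(2d_q)^q\|h\|+\rho\le4^qM_0+\rho. \tag{11}
$$
By (8) and (6), $\ell(\theta_0+h)\le-(L+1)N_q\le-(L+1)N$.

The function $\ell$ is concave, because its second derivative along any line is $-n$ times a variance. Since $\ell(\theta_0)=0$, we get $s\,\ell(\theta)\le\ell(\theta_0+h)\le-(L+1)N$. As $0<s<1$, this proves (10).

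**Step 3: oversized models.** Let $q<p$ and $m=\lceil(L+2)N\rceil$. Then $m/N_q\to0$, so $m\le d_q$ for large $n$. With $r=M_0\varepsilon_q$,
$$
\mathbf 1_{V_q}(\theta)\le\prod_{j=1}^m\exp\Big(\frac12-\frac{m(\theta_j-\theta_{0,j})^2}{2r^2}\Big).
$$
Under $\nu_q$, the first $m$ coordinates are independent, with densities at most $(2m)^{q+1/2}/(\sigma\sqrt{2\pi})$. Integrating each factor gives, for large $n$,
$$
\nu_q(V_q)\le\Big(\frac{\sqrt{2e}\,M_0}{\sigma}\Big(\frac{2m}{N_q}\Big)^q\Big)^m\le e^{-m}\le e^{-(L+2)N}.
$$
Since $\mathbb Ee^{\ell(\theta)}=1$ for each $\theta$, Fubini's theorem and Markov's inequality show that
$$
\int_{V_q}e^\ell\,d\nu_q\le e^{-(L+1)N} \tag{12}
$$
except on an event of probability at most $e^{-N}$.

**Conclusion.** If $q\ge p$, then $\nu_q$ is carried by $\mathbb R^{d_p}$. So (10), at smoothness $p$, gives $\int_{V_p^c}e^\ell\,d\nu_q\le e^{-(L+1)N}$. If $q<p$, then (10) and (12) give $\int e^\ell\,d\nu_q\le2e^{-(L+1)N}$.

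Summing with the weights $w_q$ and dividing by (9), we obtain
$$
\pi_n(V_p^c\mid X)\le2e^{-N}
$$
with probability at least $1-2|\mathcal P|e^{-N}$. For $\theta\in V_p$, the bound (11) holds with $q=p$ and $h=\theta-\theta_0$. Then (8) and Lemma 2 give $d_H(f_\theta,f_0)\le M_0\sqrt{b/2}\,\varepsilon$. This proves (C). $\square$

## 6. Uniformity and point estimators

In Theorem A, the constants and the threshold for $n$ depend only on $p$, $Q$ and the constants and threshold in (1). In Sections 4 and 5, they depend on $\theta_0$ only through $\rho$. Thus (C) is uniform over $E_p(Q')$ for every $Q'<Q$ in the Corollary, and for every $Q'<\infty$ in Theorem B.

**The posterior mean.** Let $\hat f_n=\int f_\theta\,\pi_n(d\theta\mid X)$. The function $d_H^2(\cdot,f_0)$ is convex and bounded by $2$. For these values of $Q'$, Jensen's inequality and (C) give
$$
\sup_{\theta_0\in E_p(Q')}\mathbb E\,d_H^2(\hat f_n,f_0)\le M^2\varepsilon^2+4Ce^{-N}=O\big(n^{-2p/(2p+1)}\big).
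$$
This is the upper bound in Corollaries 1 and 2 of [1]. The matching lower bound is the classical minimax bound quoted there, which holds for every estimator. Under the prior of Theorem B, the display shows that the posterior mean attains this rate simultaneously for all $p\in\mathcal P$, a conclusion not obtained in [1].

**The ball-center estimator.** Corollary 3 of [1] uses the center of a Hellinger ball with posterior mass at least $3/4$ whose radius is within $1/n$ of the infimum of such radii. By Theorem B, almost surely for all large $n$, the ball of radius $M\varepsilon$ about $f_0$ also has posterior mass at least $3/4$. The chosen ball then has radius at most $M\varepsilon+1/n$, and the two balls intersect. Its center therefore lies within $2M\varepsilon+1/n$ of $f_0$.
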